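\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\def\s{\mathbb{S}}
\def\h{\mathbb{H}}
\def\r{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[PMC-surfaces with vanishing extrinsic normal curvature]{An elementary
classification of PMC-surfaces with vanishing extrinsic normal curvature in
$\s^2\times\s^2$ and $\h^2\times\h^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Torralbo and Urbano that classifies the
surfaces of $\s^2\times\s^2$ and $\h^2\times\h^2$ with parallel mean curvature
vector and vanishing extrinsic normal curvature. The problem is reduced to three
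scalar equations involving two angles, and these are solved by exhibiting a
constant vector. No holomorphic differentials, integrability conditions or
elliptic theory are used.
\end{abstract}

\maketitle

\section{Introduction}

In codimension two, the role of the surfaces of constant mean curvature
(CMC-surfaces) is played by those whose mean curvature vector is non-zero and
parallel in the normal bundle (PMC-surfaces). In the 1970s, Chen \cite{C} and Yau
\cite{Y} determined the PMC-surfaces of the real space forms. In 2004, Abresch and
Rosenberg \cite{AR} extended Hopf's holomorphic differential to the CMC-surfaces
of $\s^2\times\r$ and $\h^2\times\r$, and such differentials have since been the
standard tool in product spaces; see the survey \cite{MTV}.

In 2008, Torralbo and Urbano \cite{TU} studied the PMC-surfaces of
$\s^2\times\s^2$ and $\h^2\times\h^2$. The result which they single out as their
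principal one, \cite[Theorem 3]{TU}, classifies those with vanishing extrinsic
normal curvature. From it they deduce the classification of the PMC-spheres and a
rigidity theorem for CMC-surfaces. Their proof starts from a complex Frenet system
in $\r^6$ and its integrability conditions. It then uses the nodal sets of
solutions of an elliptic equation, a holomorphic $1$-form and two holomorphic Hopf
differentials, and it ends by integrating the Frenet system in three cases. In
2025, Stas and Van der Veken \cite{SV} adapted that proof to $\s^2\times\h^2$. We
do not know of any other proof.

In this paper we prove \cite[Theorem 3]{TU} directly. We need only the formulae of
Gauss and Weingarten and Gronwall's inequality. In particular, the equations of
Gauss, Codazzi and Ricci are not used, and neither is real analyticity.

The idea is to begin with a fact that appears only late in the original proof: one
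component of the immersion takes its values in a curve. The position of the
tangent plane and that of the mean curvature vector are then each described by one
angle, and being PMC amounts to the three equations \eqref{eq:PMC}. These imply
that a certain vector $V\in\r^3$, built from the unit normal orthogonal to the
mean curvature vector, is constant. This vector is the axis of the group of
isometries that leaves the surface invariant, and the height along it is the
function $h$ which defines the examples of Torralbo and Urbano. Moreover, $h$
satisfies a \emph{linear} equation with respect to arc length, and this takes the
place of the nodal set argument.

The statement, the examples and formula \eqref{eq:K} come from \cite{TU}. The
hypothesis is read as a condition on the position of the tangent planes in
\cite{SV}, where frames adapted to the product structure and an angle for the mean
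curvature vector are also used, in the study of surfaces with vanishing Hopf
differential. The way in which parallel curves of constant curvature arise below
is analogous to Tojeiro's description \cite{To} of the CMC-hypersurfaces of
$\s^n\times\r$ and $\h^n\times\r$ having the gradient of the height as a principal
direction. The passage from \eqref{eq:concircular} to a constant vector is a form
of a classical fact about concircular fields (cf.\ \cite{Ta}). No result of these
papers is assumed.

In section 2 we fix the notation, describe the examples and deal with two simple
cases. In section 3 we obtain the equations \eqref{eq:PMC} and solve them
(Lemma~\ref{lm:local}). The classification is Theorem~\ref{tm:main}, in section 4.

After \eqref{eq:K}, the curvatures of the two factors are never compared. So the
same argument applies to the PMC-surfaces of $\s^2\times\h^2$ for which the
product of the Jacobians of the two components vanishes, which are the ones
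classified in \cite{SV}.

\section{Preliminaries and examples}

For $\epsilon=\pm1$ we give $\r^3$ the product
$\langle p,q\rangle=p_1q_1+p_2q_2+\epsilon p_3q_3$ and we put
$M=M^2(\epsilon)=\{p\,|\,\langle p,p\rangle=\epsilon\}$, with $p_3>0$ if
$\epsilon=-1$. Thus $M$ is $\s^2$ or $\h^2$. If $D$ is its Levi-Civita connection
and $W$ is a field tangent to $M$ along a map $\phi$, then
\begin{equation}\label{eq:D}
dW=DW-\epsilon\langle W,d\phi\rangle\phi .
\end{equation}

Let $\Phi=(\phi,\psi):\Sigma\rightarrow M\times M$ be an immersion of a connected
oriented surface, with second fundamental form $\sigma$ and mean curvature vector
$H$. We write $\bar\nabla$ and $\bar R$ for the connection and the curvature
tensor of $M\times M$. The \emph{extrinsic normal curvature} is
$\bar K^\perp=\bar R(e_1,e_2,e_3,e_4)$, where $\{e_i\}$ is an oriented orthonormal
frame with $e_1,e_2$ tangent to $\Sigma$. Let $\Omega_1,\Omega_2$ be the area
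forms of the two factors, so that $\Jac\phi=\Omega_1(e_1,e_2)$ and
$\Jac\psi=\Omega_2(e_1,e_2)$. Up to sign,
$\bar R=\Omega_1\otimes\Omega_1+\Omega_2\otimes\Omega_2$. The Hodge star
interchanges $\Omega_1$ and $\Omega_2$, so $\Omega_1(e_3,e_4)=\Jac\psi$ and
$\Omega_2(e_3,e_4)=\Jac\phi$. Hence
\begin{equation}\label{eq:K}
|\bar K^\perp|=2\,|\Jac\phi\,\Jac\psi| .
\end{equation}
Both sides make sense on non-orientable surfaces too.

We call $\Phi$ a \emph{PMC-immersion} if $\nabla^\perp H=0$ and $H\neq0$. In that
case $\lambda=2|H|$ is a positive constant, and we fix a unit normal field
\[
\eta=(\eta_1,\eta_2),\qquad \langle\eta,H\rangle=0 .
\]
It is parallel, because the normal bundle has rank two.

If $\Gamma$ is a geodesic of $M$, then $M\times\Gamma$ is totally geodesic and
locally isometric to $M\times\r$. So the non-minimal CMC-surfaces of $M\times\r$
are PMC-surfaces of $M\times M$. Two more families appear in the classification.

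\begin{example}[{\cite[Example 1]{TU}}]\label{ex:product}
Let $\Phi(s,t)=(\alpha(s),\gamma(t))$, where $\alpha,\gamma$ are unit speed curves
with unit normals $n_\alpha,n_\gamma$ and curvatures $k_\alpha,k_\gamma$. The
fields $(n_\alpha,0)$ and $(0,n_\gamma)$ form a parallel normal frame, and
$2H=(k_\alpha n_\alpha,k_\gamma n_\gamma)$. So $\Phi$ is PMC exactly when
$k_\alpha$ and $k_\gamma$ are constant and not both zero. For these \emph{products
of curves of constant curvature}, $|\eta_1|=|k_\gamma|/\lambda$ is constant.
\end{example}

To describe the last family we use polar, Fermi and horocyclic coordinates on $M$.
Given $a\in\r$, consider the numbers $h$ with $\epsilon(a-h^2)>0$, taking $h>0$ if
$\epsilon=-1$ and $a\geq0$. Put $\rho=\sqrt{\epsilon(a-h^2)}$ and
\[
F_a(h,y)=
\begin{cases}
\frac{1}{\sqrt a}\bigl(\rho\cos(\sqrt a\,y),\ \rho\sin(\sqrt a\,y),\ h\bigr),
 & a>0,\\[3pt]
\frac{1}{\sqrt{-a}}\bigl(h,\ \rho\sinh(\sqrt{-a}\,y),\ \rho\cosh(\sqrt{-a}\,y)\bigr),
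 & a<0,\\[3pt]
\frac{1}{2h}\bigl((y^2-1)h^2+1,\ 2yh^2,\ (y^2+1)h^2+1\bigr), & a=0.
\end{cases}
\]
The last two cases occur only for $\epsilon=-1$. Let $V_a$ be
$(0,0,\epsilon\sqrt a)$, $(\sqrt{-a},0,0)$ or $(-1,0,-1)$, respectively. Then
$F_a$ is a local diffeomorphism onto
$\{p\in M\,|\,\epsilon(a-\langle V_a,p\rangle^2)>0\}$, and
\begin{equation}\label{eq:F}
\langle V_a,V_a\rangle=\epsilon a,\qquad \langle V_a,F_a\rangle=h,\qquad
\langle dF_a,dF_a\rangle=\rho^{-2}dh^2+\rho^2dy^2 .
\end{equation}

\begin{example}[{\cite[Proposition 4]{TU}}]\label{ex:invariant}
Let $a,b,c\in\r$ with $b>0$. Let $h(x)$ be a smooth non-constant function on an
interval $I$, with values in the range just described, such that
\begin{equation}\label{eq:h}
(h')^2=\rho^2\bigl(\rho^2-b(1+(h-c)^2)\bigr),\qquad \rho^2=\epsilon(a-h^2).
\end{equation}
Let $\psi:I\rightarrow M$ be a curve whose speed, and whose curvature with respect
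to a unit normal $n$, are given by
\begin{equation}\label{eq:psi}
|\psi'|^2=b(1+(h-c)^2),\qquad k=b\rho^2/|\psi'|^3 .
\end{equation}
It is unique up to isometries of $M$. The example is
\[
\Phi:I\times\r\rightarrow M\times M,\qquad
\Phi(x,y)=\bigl(F_a(h(x),y),\psi(x)\bigr).
\]
By \eqref{eq:F}--\eqref{eq:psi} it is an immersion with induced metric
$\rho^2(dx^2+dy^2)$. It is PMC by Proposition~\ref{prop:examples} below. (In
\cite{TU} the curvature has the opposite sign, which corresponds to the normal
$-n$.)
\end{example}

The first two families are easy to recognize.

\begin{lemma}\label{lm:easy}
Let $\Phi=(\phi,\psi)$ be a PMC-immersion.
\begin{enumerate}[1.]
\item If $\eta_1\equiv0$, then $\Phi$ is a CMC-immersion into $M\times\Gamma$ for
some geodesic $\Gamma$.
\item If $\Jac\phi\equiv\Jac\psi\equiv0$, then $\Phi$ is locally one of the
surfaces of Example~\ref{ex:product}. In particular $|\eta_1|$ is constant.
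\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\eta$ is parallel, its Weingarten endomorphism is
$A_\eta X=-(0,D_X\eta_2)$. It has rank at most one, since $D_X\eta_2\perp\eta_2$.
It is also symmetric, with trace $2\langle H,\eta\rangle=0$. Hence $A_\eta=0$,
that is, $D\eta_2=0$. Since
$\langle\eta_2,d\psi\rangle=\langle\eta,d\Phi\rangle=0$, equation \eqref{eq:D}
shows that $\eta_2$ is a constant unit vector of $\r^3$. So $\psi$ lies in the
geodesic $\Gamma=M\cap\eta_2^\perp$.

(2) Both components have rank at most one, and therefore exactly one, because
$\Phi$ is an immersion. So locally $\phi=\alpha(s)$ and $\psi=\gamma(t)$ for unit
speed curves $\alpha,\gamma$, and $(s,t)$ are coordinates on $\Sigma$.
\end{proof}

\section{Surfaces with a component of rank one}

Let $\Phi=(\phi,\psi)$ be an immersion such that $\psi$ has rank one. Locally
$\psi=\gamma(t)$, where $t$ is a function on $\Sigma$ with $dt\neq0$ and connected
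level curves, and $\gamma$ is a unit speed curve with tangent $T$, unit normal $n$
and curvature $k(t)$. The kernel of $d\psi$ is spanned by a unit field
$e_2=(v,0)$. Complete $v$ to an orthonormal frame $\{\xi,v\}$ of $M$ along $\phi$,
and put $e_1=\nabla t/|\nabla t|$. Then there is a function $\beta$ with values in
$(0,\pi)$ such that
\[
e_1=(\cos\beta\,\xi,\ \sin\beta\,T),\qquad e_2=(v,0),
\]
and an orthonormal normal frame is given by
\[
N=(-\sin\beta\,\xi,\ \cos\beta\,T),\qquad n\equiv(0,n).
\]
The signs of $\xi$ and $n$ are at our disposal. If $e^1,e^2$ are the dual forms of
$e_1,e_2$, we have
\[
d\phi=\cos\beta\,e^1\xi+e^2v,\qquad dt=\sin\beta\,e^1,\qquad
\Jac\phi=\pm\cos\beta .
\]
A dot will denote the derivative along $e_1$.

Put $\mu=\langle D\xi,v\rangle$ and $\kappa=\mu(e_2)$. From $D\xi=\mu\,v$,
$Dv=-\mu\,\xi$ and $DT=k\,dt\,n$ we get
\begin{gather*}
(\bar\nabla e_1)^\perp=d\beta\,N+k\sin\beta\,dt\,n,\qquad
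(\bar\nabla e_2)^\perp=\sin\beta\,\mu\,N,\\
\langle\bar\nabla N,n\rangle=k\cos\beta\,dt .
\end{gather*}
The symmetry and the trace of $\sigma$ therefore give
\begin{equation}\label{eq:sigma}
e_2(\beta)=\sin\beta\,\mu(e_1),\qquad
2H=(\dot\beta+\kappa\sin\beta)N+k\sin^2\!\beta\;n .
\end{equation}
Consequently, for a constant $\lambda>0$ and a function $\theta$, the immersion is
PMC with $2H=\lambda(\cos\theta\,N+\sin\theta\,n)$ if and only if
\begin{equation}\label{eq:PMC}
k\sin^2\!\beta=\lambda\sin\theta,\qquad
\dot\beta+\kappa\sin\beta=\lambda\cos\theta,\qquad
d\theta=-k\cos\beta\,dt .
\end{equation}

The next lemma solves these equations. Wherever $\eta_1\neq0$, we define
\[
\rho=\frac{\lambda}{|\eta_1|},\qquad f=\rho\,\Jac\phi,\qquad
E=f^2+|\nabla f|^2 .
\]

\begin{lemma}\label{lm:local}
Let $\Phi$ be a PMC-immersion, $b=\lambda^2$, and let $U\subset\Sigma$ be an open
set on which $\Jac\psi=0$ and $\eta_1$ has no zeros. Then:
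\begin{enumerate}[1.]
\item There is a locally constant map $V:U\rightarrow\r^3$ such that
\[
|\eta_1|^2\bigl(\langle V,V\rangle-\epsilon\langle V,\phi\rangle^2\bigr)=b .
\]
\item $|\nabla E|\leq(2+b)E$ on $U$.
\item Near any point of $U$ with $E>0$, $\Phi$ is congruent to one of the surfaces
of Example~\ref{ex:invariant}.
\end{enumerate}
\end{lemma}

\begin{proof}
At a zero of $d\psi$ the tangent plane would be that of the first factor, and
$\eta_1$ would vanish. So $\psi$ has rank one on $U$ and we may use the frame
above. Since $\eta\perp e_2$, we can take $\xi=\eta_1/|\eta_1|$. Since
$\eta\neq\pm n$, we can choose $n$ with $\langle H,n\rangle>0$. Then
\eqref{eq:PMC} holds with $\theta\in(0,\pi)$, and
$\eta=\pm(\sin\theta\,N-\cos\theta\,n)$. Hence
\begin{equation}\label{eq:rho}
\rho\sin\beta\sin\theta=\lambda .
\end{equation}

By the third equation of \eqref{eq:PMC}, $\theta$ is a function of $t$. By the
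first, $k>0$ and $\sin\beta$ is a function of $t$; by continuity, so is $\beta$.
By the second, so is $\kappa$. Also $\mu(e_1)=0$, by \eqref{eq:sigma}. Eliminating
$k$ gives $\dot\theta=-\lambda\sin\theta\cot\beta$, and therefore
\begin{equation}\label{eq:dots}
(\cot\theta)^{\textstyle\cdot}=\rho\cos\beta,\qquad
\dot\rho/\rho=-\dot\beta\cot\beta-\dot\theta\cot\theta=\kappa\cos\beta .
\end{equation}
So, putting $h=-\epsilon\rho\kappa$, we obtain
\begin{equation}\label{eq:concircular}
D(\rho\,\xi)=\dot\rho\,e^1\xi+\rho\kappa\,e^2v=-\epsilon h\,d\phi .
\end{equation}

Now define
\[
V=\rho\,\xi+\epsilon h\,\phi .
\]
It is well defined on all of $U$, because $\rho\,\xi=\lambda\eta_1/|\eta_1|^2$ and
$h$ is determined by \eqref{eq:concircular}. From \eqref{eq:D} and
\eqref{eq:concircular},
\[
dV=\epsilon\,(\dot h-\rho\cos\beta)\,e^1\,\phi .
\]
Thus $V$ is a function of $t$, and $dV/dt=w(t)\,\phi$ for a scalar function $w$.
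Differentiating this along $e_2$ gives $w\,v=0$. Hence $V$ is locally constant and
$\dot h=\rho\cos\beta$. Comparing with \eqref{eq:dots}, and setting
$a=\epsilon\langle V,V\rangle$, we have for some constant $c$
\begin{equation}\label{eq:integrals}
h=\langle V,\phi\rangle,\qquad \rho^2=\epsilon(a-h^2),\qquad \cot\theta=h-c .
\end{equation}
The first two identities prove (1).

Next, by \eqref{eq:PMC}, \eqref{eq:rho} and \eqref{eq:dots},
\begin{equation}\label{eq:linear}
\ddot h=\rho\kappa\cos^2\!\beta-\rho\sin\beta\,(\lambda\cos\theta-\kappa\sin\beta)
=-\epsilon h-b(h-c).
\end{equation}
As $f=\pm\dot h$ is a function of $t$, we have $E=\dot h^2+\ddot h^2$. So
$|\nabla E|=|2(1-\epsilon-b)\dot h\ddot h|\leq(2+b)E$, which is (2).

To prove (3), note that $h$ is not constant near a point with $E>0$. If
$\epsilon=-1$ and $a\geq0$, then $h$ has no zeros by \eqref{eq:integrals}, and we
arrange that $h>0$ by changing the sign of $\eta$ if necessary. Since $V\neq0$, an
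isometry of the first factor now takes $V$ to $V_a$. By \eqref{eq:integrals},
locally $\phi=F_a(h,y)$ for some function $y$ on $\Sigma$. The field $v$ is
orthogonal to $V$, so it is tangent to the curves $F_a(h,\cdot)$, and \eqref{eq:F}
gives $e^2=\langle d\phi,v\rangle=\pm\rho\,dy$. Define a function $x=x(t)$ by
$dx=e^1/\rho$. Then $(x,y)$ are coordinates in which
$\Phi=(F_a(h(x),y),\psi(x))$. Finally, \eqref{eq:PMC}, \eqref{eq:rho} and
\eqref{eq:integrals} give
\begin{gather*}
|\psi'|^2=\rho^2\sin^2\!\beta=\frac{b}{\sin^2\theta}=b(1+(h-c)^2),\qquad
k=\frac{\lambda\sin\theta}{\sin^2\!\beta}=\frac{b\rho^2}{|\psi'|^3},\\
(h')^2=\rho^4\cos^2\!\beta=\rho^2(\rho^2-|\psi'|^2).
\end{gather*}
These are \eqref{eq:psi} and \eqref{eq:h}.
\end{proof}

Read backwards, the computation shows that every surface of
Example~\ref{ex:invariant} does occur. This is not needed for the proof of
Theorem~\ref{tm:main}.

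\begin{proposition}\label{prop:examples}
The immersions of Example~\ref{ex:invariant} are PMC, with $4|H|^2=b$.
\end{proposition}

\begin{proof}
Put $\lambda=\sqrt b$ and define $\theta\in(0,\pi)$ by $\cot\theta=h-c$. Take
$e_1=\partial_x/\rho$, $e_2=\partial_y/\rho$ and $\xi=\rho\,\partial_hF_a$. Then
$\rho\cos\beta=\dot h$ and $\rho\sin\beta=|\psi'|=\lambda/\sin\theta$. So
\eqref{eq:rho} holds, $k\sin^2\!\beta=\lambda\sin\theta$, and
$\dot\theta=-\dot h\sin^2\theta=-k\sin\beta\cos\beta$. This gives the first and
third equations of \eqref{eq:PMC}.

By \eqref{eq:F}, $\rho\,\xi$ is the gradient $V_a-\epsilon h\phi$ of
$\langle V_a,\cdot\rangle$. Hence $\rho\kappa=-\epsilon h$ and
$\dot\rho=-\epsilon h\dot h/\rho=\rho\kappa\cos\beta$. The derivative of
\eqref{eq:rho} now reads
$\cos\beta\,(\dot\beta+\kappa\sin\beta-\lambda\cos\theta)=0$, so the second
equation holds wherever $h'\neq0$.

Such points are dense. Otherwise, let $x_0\in I$ be an end point of a maximal
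non-trivial interval on which $h$ is constant, and write \eqref{eq:h} as
$(h')^2=P(h)$. The identity $2h''=P'(h)$ holds where $h'\neq0$, and so at $x_0$ by
continuity. Thus $h(x_0)$ is a multiple root of $P$ and $|h'|\leq C|h-h(x_0)|$
near $x_0$. Then $h$ is constant near $x_0$, which contradicts maximality.
\end{proof}

\begin{remark}
The form $e^1=dt/\sin\beta$ is closed, so the dot is the derivative with respect
to an arc length parameter. By \eqref{eq:linear}, $h$ is a trigonometric,
polynomial or hyperbolic function of that parameter, according as
$\epsilon+4|H|^2$ is positive, zero or negative. The elliptic functions found for
$h$ in \cite{TU} come from the change to the conformal parameter $x$.
\end{remark}

\section{Main result}

\begin{theorem}[Torralbo--Urbano]\label{tm:main}
Let $\Phi:\Sigma\rightarrow M^2(\epsilon)\times M^2(\epsilon)$ be a PMC-immersion
of a connected surface, orientable or not. Then $\bar K^\perp\equiv0$ if and only
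if $\Phi$ is locally congruent to
\begin{enumerate}[1.]
\item a CMC-surface of $M^2(\epsilon)\times\r$, or
\item a product of curves of constant curvature (Example~\ref{ex:product}), or
\item one of the surfaces of Example~\ref{ex:invariant}.
\end{enumerate}
Moreover, one and the same alternative holds around every point of $\Sigma$.
\end{theorem}

\begin{proof}
In the three families one component takes its values in a curve, so
$\bar K^\perp=0$ by \eqref{eq:K}. Conversely, assume that
$\Jac\phi\,\Jac\psi\equiv0$. Passing to a double cover, we may suppose that
$\Sigma$ is oriented, so that $\eta$ is globally defined. Interchanging the two
factors is an isometry, and so there are only two cases to consider.

\smallskip
\emph{First case: $\eta_1=0$ wherever $\Jac\phi\neq0$, and $\eta_2=0$ wherever
$\Jac\psi\neq0$.} The smooth function $|\eta_1|^2$ equals $0$ on
$\{\Jac\phi\neq0\}$ and $1$ on $\{\Jac\psi\neq0\}$. By Lemma~\ref{lm:easy}(2) it
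is locally constant on the interior of the remaining set. These three open sets
have dense union, so $|\eta_1|^2$ is constant on $\Sigma$. If its value is $0$ or
$1$, then $\eta_1\equiv0$ or $\eta_2\equiv0$, and Lemma~\ref{lm:easy}(1) gives
alternative 1. Otherwise the first two sets are empty, and Lemma~\ref{lm:easy}(2)
gives alternative 2.

\smallskip
\emph{Second case: $\Jac\phi(p)\neq0$ and $\eta_1(p)\neq0$ at some point $p$.} Let
$U$ be the largest open set on which $\Jac\psi=0$ and $\eta_1$ has no zeros. Then
$p\in U$ and $E(p)>0$.

Let $g:[0,1]\rightarrow\Sigma$ be a smooth path of length $L$ from $p$ to a point
$q$, with $g([0,1))\subset U$. The vector $V$ is constant along $g([0,1))$, so the
identity of Lemma~\ref{lm:local}(1) passes to the limit and shows that
$\eta_1(q)\neq0$. Hence $f$ and $E$ are smooth near $q$. By
Lemma~\ref{lm:local}(2) and Gronwall's inequality,
\[
E(q)\geq e^{-(2+b)L}E(p)>0 .
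\]
So either $f(q)\neq0$ or $df_q\neq0$. In both cases $\Jac\phi\neq0$ on a dense
subset of a neighborhood of $q$. Therefore $\Jac\psi\equiv0$ near $q$, and
$q\in U$.

It follows that no path starting at $p$ can leave $U$. Thus $U=\Sigma$ and $E>0$
everywhere, and Lemma~\ref{lm:local}(3) gives alternative 3 around every point.
\end{proof}

\end{document}
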